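\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mar}{\operatorname{mar}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\title[Non-differentiability of Coulomb Kantorovich potentials]{Generic non-differentiability of Kantorovich potentials for the multi-marginal Coulomb cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kantorovich potential of the $N$-marginal optimal transport problem with Coulomb cost is known to be Lipschitz and semiconcave. We show that for $N\geq3$ it need not be $C^1$, even if the marginal is a positive real analytic density. In fact, for a set of positive densities which is open and dense in the weak topology, the gradient of the potential jumps on a set of positive codimension one measure inside any prescribed open set. For $N=3$ the same holds in the $L^1$ topology, and the potential of a Baire generic density is nowhere $C^1$.
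\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity theory of multi-marginal optimal transport with Coulomb cost. Given a probability measure $\rho$ on $\R^d$, $d\geq3$, the problem is
\begin{equation}\label{MOT}\tag{MOT}
\cC(\rho)=\min_\gamma\int c\,d\gamma,\qquad c(x_1,\dots,x_N)=\sum_{i<j}\frac1{|x_i-x_j|^{d-2}},
\end{equation}
where $\gamma$ ranges over the probability measures on $(\R^d)^N$ whose marginals all equal $\rho$. For $d=3$, this is the strong interaction limit of density functional theory for $N$ electrons (see \cite{SGS}, \cite{BDG}, \cite{CFK}). The dual problem is
\begin{equation}\label{Dual}\tag{Dual}
\cC(\rho)=\max\Big\{N\int u\,d\rho\ \Big|\ u(x_1)+\dots+u(x_N)\leq c(x_1,\dots,x_N)\Big\},
\end{equation}
and a maximizer $u$ is called a Kantorovich potential. Physically, $-u$ is the external potential which holds the electrons in equilibrium, and $-\nabla u(x)$ is the Coulomb force that the other electrons exert on an electron at $x$.

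It is known that a potential exists \cite{DeP}, and that it is Lipschitz and semiconcave \cite{BCD}, \cite{CDS19}. These results need no smoothness of $\rho$, and one would like to know what is gained when $\rho$ is smooth and positive. For example, the lower bound for the next term of the strong interaction limit in \cite{CDS21} assumes that $u$ is $C^2$, and the regularity of optimal maps for $N\geq3$ in more than one dimension is listed there as an open problem. For $N=2$ and $d=3$ the cost satisfies the strong curvature condition of \cite{MTW}, which is the hypothesis behind the $C^{1,\alpha}$ estimates of \cite{Loe}. For $N\geq3$, to our knowledge, it was not known whether $u$ must be $C^1$. The main theorem of this paper says that it need not be, and that the failure is typical. We state it in 2.3.

The outline of the proof comes from Loeper's proof that the weak form of the condition in \cite{MTW} is necessary for regularity \cite{Loe}. One finds a potential with a corner at which the intermediate slopes are not realized by any contact point, and observes that such a potential is not a limit of $C^1$ potentials. Two difficulties appear when $N\geq3$. The first is that the force on one particle no longer determines the other particles. We must therefore exclude a whole family of configurations, including ones far from our construction, where we have no control on the potential. We do this by making the potential almost harmonic on a small ball and applying the strong maximum principle (Lemma \ref{maxprin}). The second is that there is no curvature tensor whose sign tells us where to place the corner. Instead we let two of the partners of a particle jump at the same time, in independent directions. To leading order their interaction is a bilinear function on a square, and its saddle shape rules out the intermediate positions (Proposition \ref{gap}). This works near every configuration of $N$ distinct points, which is why the result is generic.

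We close with some related results. Repulsive costs on the line are treated in \cite{CDD}, and partial regularity for the Coulomb cost with two marginals is proved in \cite{FR}. For $N\geq3$, counterexamples concerning the form and the existence of optimal maps are given in \cite{CS} and \cite{OAI}. The measure $-\Delta u$ is studied under the name of dual charge in \cite{Lel}, and our theorem shows that it can have a singular part. For the quadratic cost, a related failure of the contact set to be maximal when $N\geq3$ was found in \cite{Lim}.

\section{Setting of the problem}

\subsection{The cost function}
We fix $d\geq3$ and $N\geq3$, and put $G(z)=|z|^{2-d}$, with $G(0)=+\infty$. For $z\neq0$, the matrix
\begin{equation}\label{Amat}
A(z)=-D^2G(z)=(d-2)|z|^{-d}\Big(I-d\,\frac{z\otimes z}{|z|^2}\Big)
\end{equation}
is symmetric, with one negative and $d-1$ positive eigenvalues. In particular, $\det A(z)<0$. For $Y=(y_2,\dots,y_N)$ we write
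\[
V_Y(x)=\sum_{j=2}^NG(x-y_j).
\]
Then $c(x,Y)-V_Y(x)$ does not depend on $x$, and $V_Y$ is harmonic away from its poles. We also allow $y_j=\infty$, the point at infinity of the one point compactification, in which case the $j$-th term is $0$.

We denote by $\cP$ the space of probability measures on $\R^d$. Its weak topology is metrized by the L\'evy--Prokhorov distance. For a measure $\gamma$ on $(\R^d)^N$, let $\mar(\gamma)$ be the average of its $N$ marginals. Since $c$ is symmetric, $\cC(\rho)$ is also the minimum of $\int c\,d\gamma$ under the constraint $\mar(\gamma)=\rho$. We call any minimizer of this problem an \emph{optimal plan} for $\rho$. Its symmetrization solves \eqref{MOT}. Since $c$ is nonnegative and lower semicontinuous, $\cC$ is weakly lower semicontinuous.

\subsection{Kantorovich potentials}

\begin{Def}
For a real valued function $v$ and $X=(x_1,\dots,x_N)$, let
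\[
S_v(X)=c(X)-v(x_1)-\dots-v(x_N).
\]
We say that $v$ is \emph{admissible on $E\subset\R^d$} if $S_v\geq0$ on $E^N$, and simply \emph{admissible} if $E=\R^d$. We call $X$ a \emph{contact configuration} of $v$ if $S_v(X)=0$. A \emph{Kantorovich potential} of $\rho$ is a continuous, admissible, $\rho$-integrable function $u$ with $N\int u\,d\rho=\cC(\rho)$.
\end{Def}

If $v$ is admissible and $(x,Y)$ is a contact configuration, then
\begin{equation}\label{supp}
v(x')-v(x)\leq V_Y(x')-V_Y(x)\qquad\text{for all }x'\in\R^d.
\end{equation}
We will use the following condition on $\rho\in\cP$, where $\beta>0$:
\begin{equation}\label{Conc}\tag{Conc}
\sup_{x\in\R^d}\rho(B_\beta(x))<\frac1{N(N-1)^2}.
\end{equation}
Every absolutely continuous measure satisfies it for some $\beta$. If $\rho$ satisfies it with radius $2\beta$, then all measures in a weak neighborhood of $\rho$ satisfy it with radius $\beta$.

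\begin{Prop}[{\cite[Theorems 2.4, 3.4 and 3.6]{BCD}}]\label{known}
Suppose $\rho$ satisfies \eqref{Conc}. Then $\cC(\rho)<\infty$ and $\rho$ has a Kantorovich potential. Moreover, there is $\alpha>0$, depending only on $N$, $d$ and $\beta$, such that $|x_i-x_j|\geq\alpha$ for $i\neq j$ on the support of every optimal plan.
\end{Prop}

Let $\cA$ be the set of probability densities in $L^1(\R^d)$, and let $\cD\subset\cA$ be the set of those which are positive almost everywhere. The estimates in the next lemma are in \cite{BCD} for a suitably chosen potential. We give the short proof for an arbitrary one, so that uniqueness of the potential is never needed.

\begin{Lem}\label{apriori}
Let $\rho\in\cD$ satisfy \eqref{Conc} and let $u$ be a Kantorovich potential of $\rho$. There is $L=L(N,d,\beta)$ such that $|u|\leq L$, $u$ is $L$-Lipschitz, and $u-L|x|^2$ is concave. Moreover, for almost every $x$ there is $Y$ such that
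\begin{equation}\label{force}
S_u(x,Y)=0,\qquad|x-y_j|\geq\alpha\ \text{ for all }j,\qquad\nabla u(x)=\nabla V_Y(x).
\end{equation}
\end{Lem}
\begin{proof}
Let $\gamma$ be a symmetric optimal plan. Since $\int S_u\,d\gamma=0$ and $S_u$ is continuous near $\spt\gamma$, we have $S_u=0$ on $\spt\gamma$. The projection $D$ of $\spt\gamma$ to the first factor has full $\rho$-measure, hence full Lebesgue measure.

For $(x,Y)\in\spt\gamma$, the first two derivatives of $V_Y$ on $B_{\alpha/2}(x)$ are bounded in terms of $N,d,\alpha$. By \eqref{supp} and the density of $D$, the function $u$ is Lipschitz with a constant $L_0=L_0(N,d,\alpha)$. It follows that for a larger constant $L$, the function $u-L|x|^2$ is touched from above by an affine function at every point of $D$. So it is concave. Also, \eqref{supp} gives \eqref{force} at each point of $D$ where $u$ is differentiable.

Finally, fix $(x,Y)\in\spt\gamma$ and $x'\in\R^d$. By comparing volumes, we find $x''\in B_N(x')$ at distance at least $1$ from all the $y_j$. Then \eqref{supp} gives $u(x')\leq u(x'')+NL_0\leq u(x)+N+NL_0$. Thus the oscillation of $u$ is at most $N+NL_0$. Since $0\leq N\int u\,d\rho\leq N^2\alpha^{2-d}$, the bound on $|u|$ follows.
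\end{proof}

Along a sequence of contact configurations, some particles may escape to infinity. The next definition keeps what survives in the limit.

\begin{Def}
Let $v$ be continuous and admissible, and let $Y\in(\R^d\cup\{\infty\})^{N-1}$. We say that $Y$ \emph{supports $v$ at $x$} if no $y_j$ equals $x$, the inequality \eqref{supp} holds, and, when all the $y_j$ are finite, $S_v(x,Y)=0$.
\end{Def}

\begin{Lem}\label{closed}
Let $v_k$ be continuous admissible functions converging locally uniformly to $v$. Suppose that $x_k\to x$, that $S_{v_k}(x_k,Y_k)=0$, and that the points of $Y_k$ are at distance at least $\alpha$ from $x_k$. Then a subsequence of $Y_k$ converges to some $Y$ which supports $v$ at $x$, and $\nabla V_{Y_k}(x_k)\to\nabla V_Y(x)$ along it.
\end{Lem}
\begin{proof}
Take a convergent subsequence in the compactification. Then $V_{Y_k}\to V_Y$ in $C^1_{loc}$ away from the poles of $Y$, and $x$ is not a pole. So \eqref{supp} passes to the limit when $x'$ is not a pole, and it is trivial when $x'$ is a pole. If $Y$ is finite, then $S_v(x,Y)=0$ because $c$ is continuous with values in $[0,\infty]$.
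\end{proof}

\subsection{Creases and the main result}

\begin{Def}
Let $u$ be semiconcave and let $U$ be open. We say that $u$ has a \emph{crease in $U$} if there are a unit vector $e$ and a $(d-1)$-dimensional disc orthogonal to $e$ with the following property: for almost every line parallel to $e$ through the disc, the restriction of $u$ to the line fails to be differentiable at some point of $U$.
\end{Def}

\begin{Rmk}
Suppose $u$ has a crease in $U$. Projecting along $e$, we see that the set of points of $U$ where $u$ is not differentiable has positive $\mathcal H^{d-1}$ measure. Moreover $u\notin W^{2,1}_{loc}(U)$, since otherwise $\partial_eu$ would be absolutely continuous on almost every line. The singular part of the measure $D^2u$ is negative semidefinite, so $\Delta u$ also has a nonzero singular part in $U$.
\end{Rmk}

We can now state our result.

\begin{Thm}\label{main}
Let $d\geq3$ and $N\geq3$, and let $U\subset\R^d$ be a nonempty open set. There is a weakly open set $\cO_U\subset\cP$ such that every Kantorovich potential of every $\rho\in\cO_U\cap\cD$ has a crease in $U$, and the following hold.
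\begin{enumerate}
\item[1.] $\cO_U$ is weakly dense in $\cP$. In particular, every probability measure is a weak limit of finite Gaussian mixtures whose Kantorovich potentials have a crease in $U$.
\item[2.] If $N=3$, then $\cO_U\cap\cD$ is dense in $\cA$ for the $L^1$ norm. Consequently, there is a residual subset of $\cA$, contained in $\cD$, on which the Kantorovich potentials have a crease in every nonempty open set.
\end{enumerate}
\end{Thm}

We define $\cO_U$ to be the union of all weakly open sets $\cO$ such that every Kantorovich potential of every $\rho\in\cO\cap\cD$ has a crease in $U$. Thus only the density statements need a proof.

\section{Proof of generic non-differentiability}

In 3.1 we construct a compact set $\Gamma_\eps$ of configurations near a given configuration $X^*$. In 3.2 and 3.3 we show that a measure belongs to $\cO_U$ as soon as one of its optimal plans contains $\Gamma_\eps$ in its support. In 3.4 we show how to insert $\Gamma_\eps$ into an optimal plan by changing a small amount of mass.

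\subsection{A family of configurations}
Fix $X^*=(x_1^*,\dots,x_N^*)$ with distinct points. Put $Y^*=(x_2^*,\dots,x_N^*)$ and $A_{ij}=A(x_i^*-x_j^*)$, and fix a number $0<\delta\leq\frac14\min_{i\neq j}|x_i^*-x_j^*|$. For $|h|,|k|\leq\delta$ and $z=x_i^*-x_j^*$, define
\begin{align*}
R_{ij}(h,k)&=G(z+h-k)-G(z+h)-G(z-k)+G(z),\\
\ell_i(h)&=\sum_{j\neq i}\big(G(x_i^*+h-x_j^*)-G(x_i^*-x_j^*)\big).
\end{align*}
For $H=(h_1,\dots,h_N)$ with $|h_i|\leq\delta$ we have the identity
\begin{equation}\label{split}
c(X^*+H)=c(X^*)+\sum_i\ell_i(h_i)+R(H),\qquad R(H)=\sum_{i<j}R_{ij}(h_i,h_j).
\end{equation}
Since $R_{ij}(h,k)=\int_0^1\!\int_0^1h\cdot A(z+sh-tk)k\,ds\,dt$, we have
\begin{equation}\label{Rest}
|R_{ij}(h,k)|\leq C|h||k|,\qquad|R_{ij}(h,k)-h\cdot A_{ij}k|\leq C|h||k|(|h|+|k|).
\end{equation}
Hence, locally uniformly in $Z=(\zeta_1,\dots,\zeta_N)$,
\[
\lim_{\eps\to0}\eps^{-2}R(\eps Z)=Q(Z):=\sum_{i<j}\zeta_i\cdot A_{ij}\zeta_j .
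\]

Next, we choose $a,b\in\R^d$ such that
\begin{equation}\label{Indep}\tag{Indep}
a':=A_{12}a\ \text{ and }\ b':=A_{13}b\ \text{ are linearly independent},\qquad m:=a\cdot A_{23}b>0.
\end{equation}
This is possible. Indeed, the matrices are invertible, so independence and $m\neq0$ hold on an open dense set of pairs $(a,b)$, and we can replace $b$ by $-b$. From now on, $C$ denotes constants depending only on $X^*$, $a$ and $b$, and we assume $\eps(|a|+|b|)\leq\delta$. For signs $\sigma,\tau\in\{-1,1\}$, let
\[
P^{\sigma\tau}=(\sigma a,\tau b,0,\dots,0)\in(\R^d)^{N-1},
\]
with entries indexed by $2,\dots,N$. We define
\begin{align*}
w_\eps(\xi)&=\min_{\sigma,\tau}R(\xi,\eps P^{\sigma\tau})\qquad\text{for }|\xi|\leq\delta,\\
\Gamma_\eps&=\big\{X^*+(\xi,\eps P^{\sigma\tau})\ \big|\ |\xi|\leq\delta,\ R(\xi,\eps P^{\sigma\tau})=w_\eps(\xi)\big\}.
\end{align*}
The set $\Gamma_\eps$ is compact, and $|w_\eps|\leq C\eps$. For $\xi\in\R^d$ we always write $s=\xi\cdot a'$ and $t=\xi\cdot b'$. By \eqref{Indep}, the pair $(s,t)$ takes all values in $\R^2$. Locally uniformly in $\xi$,
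\begin{equation}\label{wlim}
\lim_{\eps\to0}\eps^{-2}w_\eps(\eps\xi)=w(\xi):=\min_{\sigma,\tau}\,(\sigma s+\tau t+\sigma\tau m).
\end{equation}
Fix $\theta>0$ such that $|s|,|t|\leq m/2$ when $|\xi|\leq\theta$, and put $q=a'-b'\neq0$ and $e=q/|q|$. Then
\begin{equation}\label{wcorner}
w(\xi)=-m-|q\cdot\xi|\qquad\text{for }|\xi|\leq\theta.
\end{equation}
By \eqref{wlim} and \eqref{wcorner}, for small $\eps$ we have $\eps\theta<\delta$ and
\begin{equation}\label{peak}
w_\eps(\xi)>w_\eps\big(\xi\pm\tfrac12\eps\theta e\big)\qquad\text{for both signs and all }\xi\perp e\text{ with }|\xi|\leq\tfrac12\eps\theta .
\end{equation}

\begin{Def}
A function $v:\R^d\to\R$ is \emph{$\eps$-adapted} if it is continuous and admissible, and $S_v=0$ on $\Gamma_\eps$.
\end{Def}

\begin{Lem}\label{normal}
Let $\eps$ be small and let $v$ be $\eps$-adapted. There are constants $k_i$ such that the functions $g_i(h)=v(x_i^*+h)-\ell_i(h)-k_i$, defined for $|h|\leq\delta$, satisfy
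\begin{gather*}
S_v(X^*+H)=R(H)-\sum_ig_i(h_i),\\
g_1=w_\eps,\qquad g_2(\pm\eps a)=g_3(\pm\eps b)=0,\qquad g_j(0)=0\ \text{ for }j\geq4 .
\end{gather*}
In particular, $v(x)-V_{Y^*}(x)-w_\eps(x-x_1^*)$ is constant on $B_\delta(x_1^*)$.
\end{Lem}
\begin{proof}
Choose $k_2,\dots,k_N$ so that $g_2(\eps a)=g_3(\eps b)=0$ and $g_j(0)=0$ for $j\geq4$, and choose $k_1$ so that $\sum k_i=c(X^*)$. The formula for $S_v$ follows from \eqref{split}. If $(\sigma,\tau)$ attains the minimum in $w_\eps(\xi)$, then
\[
g_1(\xi)-w_\eps(\xi)=-g_2(\eps\sigma a)-g_3(\eps\tau b).
\]
So the continuous function $g_1-w_\eps$ takes finitely many values on the ball $\{|\xi|\leq\delta\}$, and it is constant.

At a point where $(s,t)=(-2m\sigma,-2m\tau)$, the pair $(\sigma,\tau)$ is the only minimizer in \eqref{wlim}. Hence, for small $\eps$, each of the four pairs attains the minimum in $w_\eps(\xi)$ for some $\xi$. The pair $(1,1)$ shows that the constant is $0$. Then the pairs $(-1,1)$ and $(1,-1)$ give $g_2(-\eps a)=g_3(-\eps b)=0$. The last statement holds because $\ell_1(h)=V_{Y^*}(x_1^*+h)-V_{Y^*}(x_1^*)$.
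\end{proof}

\subsection{Local estimates for supporting configurations}
An adapted function is prescribed only on one ball and at finitely many other points. Still, this is enough to locate its supporting configurations near $x_1^*$. We first exclude the distant ones.

\begin{Lem}\label{maxprin}
Let $\eps_k\to0$ and $x_k\to x_1^*$. Suppose $v_k$ is $\eps_k$-adapted and $Y_k$ supports $v_k$ at $x_k$. Then $Y_k\to Y^*$, after reordering the points of each $Y_k$.
\end{Lem}
\begin{proof}
It is enough to show that every limit point $Y$ of the sequence $Y_k$ is a permutation of $Y^*$. By \eqref{supp} and Lemma \ref{normal},
\[
V_{Y_k}(x)-V_{Y^*}(x)\geq V_{Y_k}(x_k)-V_{Y^*}(x_k)-C\eps_k\qquad\text{for }x\in B_\delta(x_1^*).
\]
Taking for $x$ a point which is not a pole of $Y$, we see that $V_{Y_k}(x_k)$ stays bounded along the subsequence. Thus $x_1^*$ is not a pole of $Y$, and in the limit $V_Y-V_{Y^*}$ has a local minimum at $x_1^*$. This function is harmonic on the complement of a finite set, which is connected. By the strong maximum principle and analyticity, it is constant. Therefore $V_Y$ and $V_{Y^*}$ have the same poles with the same multiplicities.
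\end{proof}

The next proposition is the main step. It says that the slopes between the two sides of the corner in \eqref{wcorner} are not realized.

\begin{Prop}\label{gap}
The following holds for all sufficiently small $\eps$. If $v$ is $\eps$-adapted, $|x-x_1^*|\leq\eps\theta$, and $Y$ supports $v$ at $x$, then all points of $Y$ are finite and
\begin{equation}\label{gapeq}
\dist\big(\nabla V_Y(x)-\nabla V_{Y^*}(x),\{\eps q,-\eps q\}\big)\leq\tfrac14\eps|q| .
\end{equation}
\end{Prop}
\begin{proof}
Suppose the statement fails along a sequence $\eps\to0$, with $v$, $x$ and $Y$ depending on $\eps$. By Lemma \ref{maxprin}, after reordering we can write $(x,Y)=X^*+H$ with $|h_1|\leq\eps\theta$ and $H\to0$. In particular $Y$ is eventually finite, so $(x,Y)$ is a contact configuration and \eqref{gapeq} fails. With the notation of Lemma \ref{normal},
\begin{equation}\label{eqsum}
\sum_{j\geq2}g_j(h_j)=R(H)-w_\eps(h_1).
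\end{equation}
For $P\in(\R^d)^{N-1}$, let $P[j\to h]$ be obtained from $P$ by replacing the entry with index $j$ by $h$. Admissibility of $v$ and Lemma \ref{normal} give
\begin{equation}\label{upper}
g_j(h_j)\leq R\big(\xi,(\eps P^{\sigma\tau})[j\to h_j]\big)-w_\eps(\xi)
\end{equation}
for all $j\geq2$, all $|\xi|\leq\delta$, and all $\sigma,\tau$.

\emph{Step 1: $H=O(\eps)$.} By \eqref{Rest} and the invertibility of $A_{1j}$, there are $r\in(0,\delta]$ and $c_0>0$ such that
\[
R_{1j}\Big(-r\frac{A_{1j}h}{|A_{1j}h|},h\Big)\leq-c_0|h|\qquad\text{for }0<|h|\leq r,\ j\geq2 .
\]
On the right of \eqref{upper}, every term other than $R_{1j}(\xi,h_j)$ is bounded by $C\eps$. Hence $g_j(h_j)\leq-c_0|h_j|+C\eps$, and this is also true if $h_j=0$. Let $\eta=\sum_{j\geq2}|h_j|$. Then \eqref{eqsum} and \eqref{Rest} give
\[
c_0\eta\leq C\eps+C(|h_1|+\eta)\eta .
\]
Since $|h_1|+\eta\to0$, we get $\eta=O(\eps)$.

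\emph{Step 2: passage to the limit.} Along a subsequence, $H/\eps\to Z=(\zeta_1,\dots,\zeta_N)$, with $|\zeta_1|\leq\theta$. The numbers $\eps^{-2}g_j(h_j)$, $j\geq2$, are bounded above by \eqref{upper} with $\xi=0$, and their sum is bounded by \eqref{eqsum}. So we may assume that they converge to finite limits $\lambda_j$. We replace $\xi$ by $\eps\xi$ in \eqref{upper}, divide \eqref{eqsum} and \eqref{upper} by $\eps^2$, and obtain
\begin{align}
\sum_{j\geq2}\lambda_j&=Q(Z)-w(\zeta_1),\label{limsum}\\
\lambda_j&\leq Q\big(\xi,P^{\sigma\tau}[j\to\zeta_j]\big)-w(\xi)\qquad\text{for all }\xi\in\R^d\text{ and all }\sigma,\tau.\label{limupper}
\end{align}

\emph{Step 3: the possible values of $\zeta_j$.} Let $j\geq4$. Choosing $(\sigma,\tau)$ in \eqref{limupper} to attain the minimum in $w(\xi)$, we get
\[
\lambda_j\leq\xi\cdot A_{1j}\zeta_j+|a\cdot A_{2j}\zeta_j|+|b\cdot A_{3j}\zeta_j|\qquad\text{for all }\xi.
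\]
Since $\lambda_j$ is finite, $\zeta_j=0$, and then $\lambda_j\leq0$.

Now let $j=2$. If $\tau t\leq-m$, then $\tau(t+\sigma m)\leq0$ for both values of $\sigma$, and so $w(\xi)=\tau t-|s+\tau m|$. Hence \eqref{limupper} becomes
\begin{equation}\label{lam2}
\lambda_2\leq\xi\cdot A_{12}\zeta_2+\tau\,\zeta_2\cdot A_{23}b+|s+\tau m|\qquad\text{whenever }\tau t\leq-m .
\end{equation}
It follows that the linear function $\xi\mapsto\xi\cdot A_{12}\zeta_2$ is bounded below on $\{s=0,\ |t|\geq m\}$. This set is invariant under multiplication by any real number of modulus at least $1$, so the linear function vanishes on it. By \eqref{Indep} the set spans the hyperplane $\{s=0\}$. Therefore $A_{12}\zeta_2$ is a multiple of $a'$, that is, $\zeta_2=\sigma_0a$ for some $\sigma_0\in\R$. Then \eqref{lam2} with $\tau=1$ reads
\[
\lambda_2\leq\sigma_0(s+m)+|s+m|\qquad\text{for all }s\in\R.
\]
Letting $s\to\pm\infty$ gives $|\sigma_0|\leq1$, and $s=-m$ gives $\lambda_2\leq0$. Exchanging the roles of the indices $2$ and $3$, we get in the same way $\zeta_3=\tau_0b$ with $|\tau_0|\leq1$, and $\lambda_3\leq0$.

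\emph{Step 4: conclusion.} Let $(s,t)$ correspond to $\xi=\zeta_1$. By \eqref{limsum} and Step 3,
\[
\sigma_0s+\tau_0t+\sigma_0\tau_0m\leq w(\zeta_1).
\]
The left side is the average of the four numbers $\sigma s+\tau t+\sigma\tau m$ with the weights $\frac14(1+\sigma\sigma_0)(1+\tau\tau_0)$. All four numbers are at least $w(\zeta_1)$. The two with $\sigma=\tau$ are nonnegative, while $w(\zeta_1)\leq-m$. So their weights vanish, which means that $(\sigma_0,\tau_0)=\pm(1,-1)$. Therefore
\[
\nabla V_Y(x)-\nabla V_{Y^*}(x)=\sum_{j\geq2}A_{1j}h_j+O(\eps^2)=\pm\eps q+o(\eps).
\]
This contradicts the failure of \eqref{gapeq}.
\end{proof}

\subsection{Stability of the crease}

\begin{Prop}\label{stable}
Suppose $B_\delta(x_1^*)\subset U$, and let $\eps$ be so small that \eqref{peak}, Lemma \ref{normal} and Proposition \ref{gap} hold. Let $\rho^*\in\cP$ satisfy \eqref{Conc} for some radius, and suppose that it has an optimal plan $\gamma^*$ with $\Gamma_\eps\subset\spt\gamma^*$. Then $\rho^*\in\cO_U$.
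\end{Prop}
\begin{proof}
Otherwise there are $\rho_k\in\cD$ converging weakly to $\rho^*$, with Kantorovich potentials $u_k$ that have no crease in $U$. For large $k$ they satisfy \eqref{Conc} with a common radius. By Lemma \ref{apriori}, a subsequence of $u_k$ converges locally uniformly to a bounded, continuous, admissible function $v$. The $u_k$ are uniformly bounded and the $\rho_k$ are tight, so
\[
N\int v\,d\rho^*=\lim_{k\to\infty}N\int u_k\,d\rho_k=\lim_{k\to\infty}\cC(\rho_k)\geq\cC(\rho^*).
\]
Hence $\int S_v\,d\gamma^*\leq0$. Since $S_v$ is nonnegative, and continuous near $\Gamma_\eps\subset\spt\gamma^*$, it vanishes on $\Gamma_\eps$. Thus $v$ is $\eps$-adapted.

Let $B=B_{\eps\theta}(x_1^*)$ and $f_k=u_k-V_{Y^*}$. We claim that for large $k$,
\begin{equation}\label{nogap}
|\partial_ef_k|\geq\tfrac12\eps|q|\qquad\text{almost everywhere in }B.
\end{equation}
If not, then for infinitely many $k$ we find $x_k\in B$ and $Y_k$ that satisfy \eqref{force} for $u_k$, with $|\partial_ef_k(x_k)|<\frac12\eps|q|$. Lemma \ref{closed} then gives $x\in\overline B$ and $Y$ supporting $v$ at $x$ such that $|e\cdot(\nabla V_Y(x)-\nabla V_{Y^*}(x))|\leq\frac12\eps|q|$. This contradicts \eqref{gapeq}.

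By Lemma \ref{normal}, $f_k$ converges uniformly on $B$ to $w_\eps(\cdot-x_1^*)$ plus a constant. Consider the functions
\[
\varphi_\xi(r)=f_k(x_1^*+\xi+re),\qquad|r|\leq\tfrac12\eps\theta,
\]
where $\xi\perp e$ and $|\xi|\leq\frac12\eps\theta$. By \eqref{peak} and compactness, if $k$ is large then every $\varphi_\xi$ attains its maximum at an interior point $r_\xi$. By \eqref{nogap} and Fubini's theorem, for almost every $\xi$ we have $|\varphi_\xi'|\geq\frac12\eps|q|$ almost everywhere. For such $\xi$, the function $\varphi_\xi$ is not differentiable at $r_\xi$. Indeed, it is semiconcave, so differentiability at $r_\xi$ would force $\varphi_\xi'(r)\to0$ as $r\to r_\xi$. Since $V_{Y^*}$ is smooth on $B$, the function $u_k$ has a crease in $U$, a contradiction.
\end{proof}

\subsection{Isolated configurations}
We now look for places where $\Gamma_\eps$ can be added to a plan without destroying its optimality.

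\begin{Def}
Let $K\subset\R^d$ be compact and let $X^*$ consist of distinct points outside $K$. Let $u$ be continuous and admissible on $K^*=K\cup\{x_1^*,\dots,x_N^*\}$. We say that $X^*$ is \emph{isolated} for $(K,u)$ if the contact configurations of $u$ in $(K^*)^N$ that contain the point $x_1^*$ are exactly the permutations of $X^*$.
\end{Def}

\begin{Lem}\label{insert}
Let $X^*$ be isolated for $(K,u)$, and let $\gamma_0$ be a measure on $K^N$ of mass less than $1$, concentrated on contact configurations of $u$. If $\delta$ is small enough and $\eps(|a|+|b|)\leq\delta$, then for every measure $\gamma_1$ with support $\Gamma_\eps$ and mass $1-\gamma_0(K^N)$, the plan $\gamma^*=\gamma_0+\gamma_1$ is optimal for $\rho^*=\mar(\gamma^*)$.
\end{Lem}
\begin{proof}
The configurations in $(K^*)^N$ that contain $x_1^*$ and are not permutations of $X^*$ form a compact set. On it $S_u$ is positive and lower semicontinuous, so $S_u\geq2N\kappa$ there, for some $\kappa>0$. Consider the clusters
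\begin{gather*}
E_1=\overline{B_\delta(x_1^*)},\qquad E_2=\{x_2^*\pm\eps a\},\qquad E_3=\{x_3^*\pm\eps b\},\\
E_j=\{x_j^*\}\quad\text{for }j\geq4.
\end{gather*}
For small $\delta$, their distances from $K$ and from each other are bounded below. On $E=K\cup E_1\cup\dots\cup E_N$ we define $\tilde u$ by $\tilde u=u$ on $K$ and
\begin{align*}
\tilde u(x_1^*+h)&=u(x_1^*)+(N-1)\kappa+\ell_1(h)+w_\eps(h)&&\text{on }E_1,\\
\tilde u(x_j^*+h)&=u(x_j^*)-\kappa+\ell_j(h)&&\text{on }E_j,\ j\geq2 .
\end{align*}
This function is bounded independently of $\delta$ and $\eps$. We check that it is admissible on $E$.

Let $X\in E^N$. If $X\in K^N$, then $S_{\tilde u}(X)=S_u(X)\geq0$. If two points of $X$ lie in the same cluster, then $c(X)\geq(2\delta)^{2-d}$, so $S_{\tilde u}(X)>0$ for small $\delta$. In the remaining cases, $X$ has at most one point in each cluster and at least one point outside $K$. Let $X'\in(K^*)^N$ be obtained by moving each point of $X$ in a cluster $E_i$ to $x_i^*$. This changes $c$ by $O(\delta)$, uniformly in $X$ and $\eps$. There are three possibilities.
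\begin{itemize}
\item $X$ does not meet $E_1$. Then $S_{\tilde u}(X)\geq S_u(X')+\kappa-O(\delta)>0$.
\item $X$ meets $E_1$, but not every cluster. Then $S_{\tilde u}(X)\geq2N\kappa-(N-1)\kappa-O(\delta)>0$.
\item $X$ meets every cluster. Then $X=X^*+(\xi,\eps P^{\sigma\tau})$ up to order. By \eqref{split} and $S_u(X^*)=0$, we have $S_{\tilde u}(X)=R(\xi,\eps P^{\sigma\tau})-w_\eps(\xi)\geq0$, with equality on $\Gamma_\eps$.
\end{itemize}
Thus $\tilde u$ is admissible on $E$, and $S_{\tilde u}=0$ almost everywhere for $\gamma^*$. Any $\gamma$ with $\mar(\gamma)=\rho^*$ is concentrated on $E^N$, and so $\int c\,d\gamma\geq N\int\tilde u\,d\rho^*=\int c\,d\gamma^*$.
\end{proof}

Combining Lemma \ref{insert} and Proposition \ref{stable}, we get the form in which they will be used.

\begin{Lem}\label{combine}
Let $X^*$ be isolated for $(K,u)$, with $x_1^*\in U$. Let $\rho\in\cP$, and let $\gamma$ be a probability measure concentrated on contact configurations of $u$, with $\mar(\gamma)=\rho$. (Here $u$ may be defined on a set larger than $K^*$.) Suppose that $\omega=1-\gamma(K^N)>0$ and that, for some $\beta>0$,
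\begin{equation}\label{smallmass}
\sup_x\rho(B_\beta(x))+\omega<\frac1{N(N-1)^2}.
\end{equation}
Then there is $\rho^*\in\cO_U$ whose distance from $\rho$ in the total variation norm is at most $2\omega$.
\end{Lem}
\begin{proof}
Let $\gamma_0$ be the restriction of $\gamma$ to $K^N$. Choose $\delta$ as in Lemma \ref{insert}, with $B_\delta(x_1^*)\subset U$, and then $\eps$ as in Proposition \ref{stable}. The compact set $\Gamma_\eps$ is the support of some measure $\gamma_1$ of mass $\omega$. The measure $\rho^*=\mar(\gamma_0+\gamma_1)$ is within $2\omega$ of $\rho$. It satisfies \eqref{Conc}, because $\rho^*\leq\rho+\mar(\gamma_1)$. By Lemma \ref{insert} and Proposition \ref{stable}, $\rho^*\in\cO_U$.
\end{proof}

For discrete measures, isolated configurations will be easy to find. For densities we need the next lemma. Its proof is a second order argument of the kind used in \cite{Pas} to bound the dimension of optimal plans.

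\begin{Lem}\label{thin}
Let $N=3$, let $u$ be semiconcave and admissible, and suppose that $u$ is differentiable at $x$. Then
\[
\mathcal Z=\{y\in\R^d\mid S_u(x,y,z)=0\text{ for some }z\in\R^d\}
\]
is a Borel set of Lebesgue measure zero.
\end{Lem}
\begin{proof}
Let $p=\nabla u(x)$. The map $\Phi(y)=\nabla G(x-y)$ is a diffeomorphism from $\R^d\setminus\{x\}$ onto $\R^d\setminus\{0\}$, and $D\Phi(y)=A(x-y)$. If $S_u(x,y,z)=0$, then \eqref{supp} gives $\Phi(y)+\Phi(z)=p$. Thus $z=T(y)$, where $T=\Phi^{-1}\circ(p-\Phi)$ is a diffeomorphism of the open set $\{y\neq x\mid\Phi(y)\neq p\}$. In particular, $\mathcal Z$ is the Borel set on which $S_u(x,y,T(y))=0$.

Suppose $\mathcal Z$ has positive measure. By Alexandrov's theorem, there is a density point $y\in\mathcal Z$ such that $u$ has a second order expansion at both $y$ and $z=T(y)$. The function $S_u(x,\cdot,\cdot)$ is nonnegative and vanishes at $(y,z)$. So its Hessian there,
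\[
M=\begin{pmatrix}M_2&A(y-z)\\A(y-z)&M_3\end{pmatrix},
\]
is positive semidefinite. The same function vanishes at $(y',T(y'))$ for all $y'\in\mathcal Z$. Since $y$ is a density point, the quadratic form of $M$ vanishes on all the vectors $(h,DT(y)h)$, $h\in\R^d$. Hence these vectors lie in the kernel of $M$. As $DT(y)=-A(x-z)^{-1}A(x-y)$, the first block row gives
\[
M_2=A(y-z)\,A(x-z)^{-1}A(x-y).
\]
By \eqref{Amat}, each of the three factors has negative determinant. So $\det M_2<0$, which is impossible for a positive semidefinite matrix.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
1. Every element of $\cP$ is a weak limit of uniform measures on sets of $n$ distinct points, with $n\to\infty$. So it is enough to find a point of $\cO_U$ within total variation distance $2N^2/n$ of the uniform measure $\rho$ on such a set $\Lambda$, when $n$ is large.

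For this $\rho$, the problem \eqref{MOT} is a feasible finite linear program over the configurations of distinct points of $\Lambda$. By linear programming duality, there are an optimal plan $\gamma$ and a function $u$ admissible on $\Lambda$ such that $S_u=0$ on $\spt\gamma$. For each subset $Y\subset\Lambda$ with $N-1$ elements, let
\[
F_Y(x)=c(x,Y)-\sum_{y\in Y}u(y).
\]
These finitely many functions are real analytic on the connected set $\R^d\setminus\Lambda$. They are pairwise different, because they have different poles. Hence there is $x_1^*\in U\setminus\Lambda$ at which their values are pairwise different. Let $Y^*$ be the subset with the smallest value, in any order, and put
\[
X^*=(x_1^*,Y^*),\qquad u(x_1^*)=F_{Y^*}(x_1^*),\qquad K=\Lambda\setminus Y^* .
\]
Then $u$ is admissible on $\Lambda\cup\{x_1^*\}$, and $X^*$ is isolated for $(K,u)$. The number $\omega=1-\gamma(K^N)$ satisfies $0<\omega\leq N\rho(Y^*)=N(N-1)/n$. So \eqref{smallmass} holds when $n$ is large and $\beta$ is small, and Lemma \ref{combine} gives the required point of $\cO_U$.

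Thus $\cO_U$ is dense. Finite Gaussian mixtures belong to $\cD$ and are weakly dense in $\cP$. Since $\cO_U$ is open, those which lie in $\cO_U$ are still dense.

2. Let $N=3$. Since $\cD$ is dense in $\cA$, it is enough to approximate a given $\rho\in\cD$. Let $u$ be a Kantorovich potential of $\rho$ and let $\gamma$ be an optimal plan. By Lemma \ref{apriori}, there is a contact configuration $X^*$ of $u$ such that $x_1^*\in U$ and $u$ is differentiable at $x_1^*$. Let $\mathcal Z$ be the null set given by Lemma \ref{thin} for $x=x_1^*$. It contains $x_2^*$ and $x_3^*$.

For small $\eta>0$, choose a compact set $K$ disjoint from $\mathcal Z\cup\{x_1^*\}$ with $\rho(K)\geq1-\eta$. If $(x_1^*,y,z)$ is a contact configuration in $(K^*)^3$, then $y$ and $z$ are distinct points of $\mathcal Z$, so $\{y,z\}=\{x_2^*,x_3^*\}$. Hence $X^*$ is isolated for $(K,u)$. We have $\omega=1-\gamma(K^3)\leq3\eta$, and $\omega>0$ because $\rho(K)<1$. For small $\eta$ and $\beta$, \eqref{smallmass} holds. By Lemma \ref{combine}, there is $\rho^*\in\cO_U$ within $6\eta$ of $\rho$ in total variation.

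Let $\psi_r$ be the centered Gaussian density with covariance $r^2I$. Then $\rho^**\psi_r\in\cD$, and $\rho^**\psi_r\in\cO_U$ for small $r$. Moreover,
\[
\|\rho^**\psi_r-\rho\|_{L^1}\leq6\eta+\|\rho*\psi_r-\rho\|_{L^1}.
\]
Since $\eta$ and $r$ can be taken arbitrarily small, $\cO_U\cap\cD$ is dense in $\cA$.

Finally, $\cA$ is a complete metric space, and $\cO_U\cap\cA$ is open and dense in it. The dense set $\cD$ is a $G_\delta$ set, because it is the intersection of the open sets
\[
\big\{\rho\in\cA\ \big|\ |\{\rho=0\}\cap B_k(0)|<1/k\big\},\qquad k\geq1 .
\]
Intersecting $\cD$ with the sets $\cO_U$, where $U$ runs over the balls with rational center and radius, we obtain the required residual set.
\end{proof}

\begin{Rmk}
In \cite{SGS}, the optimal plan is described by co-motion functions, that is, it is assumed to be the law of $(x,T_2(x),\dots,T_N(x))$ when $x$ has law $\rho$. For $\rho\in\cO_U\cap\cD$, such maps cannot all be continuous on $U$, even with values in $\R^d\cup\{\infty\}$. Otherwise, the identity $\nabla u(x)=\sum_j\nabla G(x-T_j(x))$, which holds almost everywhere with $|x-T_j(x)|\geq\alpha$, would give $u\in C^1(U)$.
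\end{Rmk}

\begin{Rmk}
We do not know whether part 2 of Theorem \ref{main} holds for $N\geq4$. The only missing step is a substitute for Lemma \ref{thin}. Our proof also does not cover Riesz costs $|x-y|^{-p}$ with $p\neq d-2$, since Lemma \ref{maxprin} uses that $G$ is harmonic.
\end{Rmk}

\end{document}
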